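\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\def\R{\mathbb R}
\def\cE{\mathcal E}
\def\cK{\mathcal K}
\def\cN{\mathcal N}
\def\Om{\Omega}
\def\al{\alpha}
\def\ve{\varepsilon}
\def\vp{\varphi}
\def\pa{\partial}
\def\rd{\,\mathrm d}
\def\e{\mathrm e}
\def\la{\langle}
\def\ra{\rangle}

\title{\Large\bf Long-Time Asymptotics for Multi-Term Time-Fractional\\
Diffusion Equations with Space-Time Dependent Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study multi-term time-fractional diffusion equations in a bounded domain. The elliptic operator is non-symmetric, and the coefficients, including those of the Caputo derivatives, depend on space and time with no regularity in time. We show that boundedness of the response to bounded sources is equivalent to maximal regularity on the half-line. Under this stability condition solutions decay like $t^{-\al_m}$, where $\al_m$ is the lowest order, and we find the leading term and the optimal order of the remainder. If the memory kernel is non-increasing, in particular if the Caputo derivatives have non-negative coefficients, then stability holds for every bounded drift and every eventually non-positive potential. For constant coefficients of the Caputo derivatives this monotonicity is also necessary: whenever it fails, some elliptic operator in this class admits an exponentially growing solution.

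\medskip
\noindent{\bf Keywords}\quad Multi-term time-fractional diffusion equation, Non-autonomous problem, Maximal regularity, Long-time asymptotic behavior, Comparison principle
\end{abstract}

\section{Introduction}

Let $\Om\subset\R^d$ be a bounded connected open set of class $C^2$, and fix orders $1>\al_1>\cdots>\al_m>0$. We consider the problem
\begin{equation}\label{ibvp}
\begin{cases}
\displaystyle\sum_{j=1}^mq_j(x,t)\pa_t^{\al_j}u=Lu+F&\text{in }\Om\times(0,\infty),\\
u=0&\text{on }\pa\Om\times(0,\infty),\\
u(\,\cdot\,,0)=a&\text{in }\Om,
\end{cases}
\end{equation}
where $q_1=1$,
\[
Lu=\sum_{i,j=1}^da_{ij}(x,t)\pa_i\pa_ju+b(x,t)\cdot\nabla u+c(x,t)u,
\]
and the Caputo derivative of a smooth function is
\[
\pa_t^\al f(t)=\int_0^tg_\al(t-s)f'(s)\rd s,\qquad g_\al(t):=\frac{t^{-\al}}{\Gamma(1-\al)}.
\]

For $m=1$ and a symmetric time-independent $L$, the decay rate $t^{-\al_1}$ is due to Sakamoto \& Yamamoto \cite{SY}. Li, Liu \& Yamamoto \cite{LLY} treated positive constants $q_j$ and a symmetric time-independent $L$ with $c\le0$. For $F=0$ they showed that the leading term of $u$ in $H^2(\Om)$ is $g_{\al_m}(t)(-L)^{-1}(q_ma)$, and they proposed extending their results to non-symmetric equations with variable $q_j$. Li, Huang \& Yamamoto \cite{LHY} obtained
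\begin{equation}\label{known}
\big\|u(t)-g_{\al_m}(t)(-L)^{-1}(q_ma)\big\|_{H^2(\Om)}\le Ct^{-\beta}\|a\|_{L^2(\Om)},\qquad\beta:=\min\{\al_{m-1},2\al_m\},
\end{equation}
for large $t$ and non-negative $q_j=q_j(x)\in W^{2,\infty}(\Om)$, still with $L$ symmetric and time-independent and $c\le0$. They left open the case of coefficients depending on both $x$ and $t$, where the Laplace transform is not available.

Several works go beyond this setting in other directions. Yamamoto \cite{Y} used long-time expansions for single-term equations with a time-independent drift. Vergara \& Zacher \cite{VZ} proved optimal $L^2$ decay estimates for divergence form operators with measurable $a_{ij}(x,t)$ and a fixed convolution kernel. Li, Huang \& Yamamoto \cite{LHY2} proved an $L^2$ upper bound for $\pa_t+q(t)\pa_t^\al$ with a symmetric $L$. Nguyen, Nguyen \& Witt \cite{NNW} used weights in the time domain to bound solutions of systems with small time-dependent couplings. We know of no earlier result giving the decay rate, or the leading term, for general $q_j(x,t)$ and a large drift.

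In this paper we answer the questions of \cite{LLY,LHY} on long-time behavior. We extend \eqref{known} to bounded measurable $q_j\ge0$, $b$ and $c\le0$, with $a_{ij}$ continuous in $x$ and measurable in $t$, and we prove matching lower bounds. We also replace the two sign conditions by sharp ones. The condition $c\le0$ is replaced by a stability property which, for positive $q_j$, is necessary and sufficient for the decay. The condition $q_j\ge0$ is replaced by the monotonicity of $\tau\mapsto\sum_jq_jg_{\al_j}(\tau)$, which describes exactly the admissible constants $q_j$.

Our starting point is the finite-time regularity theorem of Dong \& Kim \cite{DK}. We pass to infinite time by estimating commutators with cut-off functions and weights. This step is in the spirit of Perron's stability criterion and of Jaffard's theorem \cite{J} on inverses of matrices with off-diagonal decay. Our comparison principle adapts arguments of Luchko \cite{L} and Kopteva \cite{K}.

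Section \ref{sec-main} states the results, Section \ref{sec-proof} proves them, and Section \ref{sec-rem} discusses their scope.

\section{Main Results}\label{sec-main}

Throughout, all coefficients are real, bounded and measurable on $\Om\times(0,\infty)$. The matrix $(a_{ij})$ is symmetric and uniformly elliptic, and it has a modulus of continuity in $x$ independent of $t$. No sign condition is imposed unless it is stated. If $m=1$, we set $\al_2=0$ and $\beta=2\al_1$.

We write $\|\cdot\|_r$ for the norm of $L^r=L^r(\Om)$ and put $X_r=W^{2,r}(\Om)\cap W_0^{1,r}(\Om)$. Solutions and sources are extended by zero to $t<0$. Let $J^\al$ be the Riemann--Liouville integral and $D^\al=\pa_tJ^{1-\al}$, the derivative being taken in distributions on $\R$. For $1<p,r<\infty$ let
\[
\cE_{p,r}=\{v\in L^p_{\rm loc}(\R;X_r);\ v=0\text{ for }t<0,\ D^{\al_1}v\in L^p_{\rm loc}(\R;L^r)\}.
\]
For such $v$ we have $v=J^{\al_1}D^{\al_1}v$ and $D^{\al_j}v=J^{\al_1-\al_j}D^{\al_1}v$. Since $\pa_t^\al u=D^\al u-g_\al a$, we call $u$ a \emph{solution} of \eqref{ibvp} if it belongs to some $\cE_{p,r}$ and
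\[
Pu:=\sum_{j=1}^mq_jD^{\al_j}u-Lu=F+ka,\qquad k(x,t):=\sum_{j=1}^mq_j(x,t)g_{\al_j}(t).
\]
We call \eqref{ibvp} \emph{stable} if there is $C$ such that the solutions with $a=0$ and bounded $F$ satisfy
\[
\|u\|_{L^\infty(\Om\times(0,\infty))}\le C\|F\|_{L^\infty(\Om\times(0,\infty))}.
\]
For integers $n$ we use the local norms
\[
[f]_n=\|f\|_{L^p(n-1,n;L^r)},\qquad\la v\ra_n=\|v\|_{L^p(n-1,n;W^{2,r})}+\sum_{j=1}^m[D^{\al_j}v]_n.
\]

\begin{thm}\label{thm-wp}
Let $1<p,r<\infty$.

{\rm(a)} For $a=0$ and $F\in L^p_{\rm loc}([0,\infty);L^r)$ there is a unique solution, denoted by $SF$, and $SF\in\cE_{p,r}$.

{\rm(b)} For $F=0$ and $a\in L^r$ there is a unique solution, denoted by $u_a$. It satisfies $u_a\in C([0,\infty);L^r)$, $u_a(0)=a$ and $\|u_a(t)\|_r\le C_T\|a\|_r$ for $0\le t\le T$.

{\rm(c)} Stability is equivalent to each of the following estimates, with $C$ independent of $F$ and $n$:
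\begin{gather}
\|SF\|_{L^p(0,\infty;W^{2,r})}+\sum_{j=1}^m\|D^{\al_j}SF\|_{L^p(0,\infty;L^r)}\le C\|F\|_{L^p(0,\infty;L^r)},\label{MR}\\
\la SF\ra_n\le C\sum_{i=1}^n(1+n-i)^{-1-\al_m}[F]_i.\label{green}
\end{gather}
\end{thm}

To describe the long-time behavior we set
\[
\cN_t(v)=\|v(t)\|_{W^{\gamma,r}(\Om)}+\|v\|_{L^p(t,t+1;W^{2,r})}.
\]
We say that the coefficients are \emph{H\"older in time} if they are uniformly H\"older continuous, with some positive exponent, as maps from $[0,\infty)$ to $L^\infty(\Om)$.

\begin{thm}\label{thm-asymp}
Assume that \eqref{ibvp} is stable. Let $1<p,r<\infty$ and $0\le\gamma<2$; if the coefficients are H\"older in time, $\gamma=2$ is also allowed. Let $a\in L^r$ and $w:=S(q_ma)$.

{\rm(a)} For $t\ge1$ we have $\cN_t(w)\le C\|a\|_r$ and
\begin{equation}\label{asymp}
\cN_t(u_a)\le\frac{C\|a\|_r}{t^{\al_m}},\qquad\cN_t(u_a-g_{\al_m}w)\le\frac{C\|a\|_r}{t^\beta}.
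\end{equation}

{\rm(b)} If $L$ and $q_m$ are independent of $t$, then $L:X_r\to L^r$ is invertible and $w$ may be replaced by $(-L)^{-1}(q_ma)$ in \eqref{asymp}. If the coefficients have a common period in $t$ and $\gamma<2$, then $w$ may be replaced by a function with that period.

{\rm(c)} If $\inf q_m>0$, there are $\ell,t_0,c_0>0$, independent of $a$, such that
\begin{equation}\label{lower}
\int_{t-\ell}^t\|u_a(s)\|_{W^{2,r}}\rd s\ge\frac{c_0\|a\|_r}{t^{\al_m}},\qquad t\ge t_0.
\end{equation}
Moreover, $\liminf_{t\to\infty}t^{\al_m}\max_{t-\ell\le s\le t}\|u_a(s)\|_r>0$ unless $a=0$.
\end{thm}

It remains to decide when the problem is stable. The relevant quantity is
\[
K(x,t,\tau):=-\sum_{j=1}^mq_j(x,t)g_{\al_j}'(\tau)=\sum_{j=1}^m\frac{\al_jq_j(x,t)}{\Gamma(1-\al_j)}\,\tau^{-1-\al_j},\qquad\tau>0.
\]

\begin{thm}\label{thm-stab}
Assume $K\ge0$, which holds in particular if all $q_j\ge0$.

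{\rm(a)} If $c\le0$ for all large $t$, then \eqref{ibvp} is stable.

{\rm(b)} If $\inf q_m>0$, then \eqref{ibvp} is stable if and only if the solution with $a\equiv1$ and $F=0$ is $O(t^{-\al_m})$ in $L^2(\Om)$ as $t\to\infty$.

{\rm(c)} If $L$ is independent of $t$, then \eqref{ibvp} is stable if and only if the principal Dirichlet eigenvalue of $-L$ is positive.

{\rm(d)} Let \eqref{ibvp} be stable, $\inf q_m>0$ and $a\in C(\overline\Om)$, $a\ge0$, $a\not\equiv0$. Then there is $C=C(a)$ such that for all large $t$,
\[
C^{-1}t^{-\al_m}\operatorname{dist}(x,\pa\Om)\le u_a(x,t)\le Ct^{-\al_m}\operatorname{dist}(x,\pa\Om),\qquad x\in\Om.
\]
\end{thm}

\begin{thm}\label{thm-nec}
Let the $q_j$ be real constants such that $K(\tau_0)<0$ for some $\tau_0>0$. Then on every $\Om$ there are an operator $L$, with $c\le0$ for all large $t$, an initial value $a\in C^2(\overline\Om)$ and constants $\omega,c_0>0$ such that $\|u_a(t)\|_2\ge c_0\e^{\omega t}$ for all $t\ge0$.
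\end{thm}

\begin{rem}
Theorems \ref{thm-asymp}(b) and \ref{thm-stab}(a) with $r=\gamma=2$ contain \eqref{known}. For constant $q_j$, Theorems \ref{thm-asymp}--\ref{thm-nec} show that all solutions with $F=0$ decay for every $L$ with eventually non-positive $c$ \emph{if and only if} $K\ge0$. An example of growth with a negative $q_j$ was given in \cite[Remark 3.1]{LLY}, but some negative values are admissible. For the orders $(\frac34,\frac12,\frac14)$, the exact range is $q_3\ge0$, $q_2\ge-(3q_3/\sqrt2)^{1/2}$.
\end{rem}

\begin{rem}
The exponent $\beta$ is optimal. Take constants $q_j>0$, $L=\Delta$ and an eigenfunction $a$ with $-\Delta a=\lambda a$. Then $u_a=y(t)a$ and $w=q_m\lambda^{-1}(1-y)a$, where $y$ has the Laplace transform $Q(z)/(z(Q(z)+\lambda))$ with $Q(z)=\sum_jq_jz^{\al_j}$. Watson's lemma on the Hankel contour gives
\[
y=\frac1\lambda\sum_{j=1}^mq_jg_{\al_j}-\frac{q_m^2\,t^{-2\al_m}}{\lambda^2\Gamma(1-2\al_m)}+o(t^{-2\al_m}).
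\]
As $1/\Gamma(1-\al_m)^2>1/\Gamma(1-2\al_m)$, the function $u_a-g_{\al_m}w$ has exact order $t^{-\beta}$. This expansion also shows that the exponent $\al_{m-1}$ in Theorem 2.4 of the preprint version of \cite{LLY} has to be read as $\beta$. The restriction on $\gamma$ is needed too; see Remark \ref{rem-H2}.
\end{rem}

\section{Proofs of Main Results}\label{sec-proof}

Constants $C$ never depend on the time variables or on the indices of time intervals. For $1<p,r\le\infty$, let $Y_{p,r}$ be the space of functions vanishing for $t<0$ with finite norm $\sup_n[f]_n$, so that $Y_{\infty,\infty}=L^\infty(\Om\times(0,\infty))$. We often use
\begin{equation}\label{conv}
\sum_{i=1}^n(1+n-i)^{-1-\al_m}\,i^{-\kappa}\le Cn^{-\kappa},\qquad0\le\kappa\le1+\al_m,
\end{equation}
which follows by splitting the sum at $i=n/2$.

\subsection{Local estimates and commutators}

We need the following case of \cite[Theorem 2.9 and Remark 2.10]{DK}. Let the spatial domain be $\R^d$, or a half-space with the zero Dirichlet condition, and let $L$ satisfy our standing assumptions there. For $1<p,r<\infty$, $T<\infty$ and $f\in L^p(0,T;L^r)$, the equation $(D^{\al_1}-L)v=f$ has a unique solution with $v,\nabla v,\nabla^2v,D^{\al_1}v\in L^p(0,T;L^r)$, and these norms are at most $C_T\|f\|_{L^p(0,T;L^r)}$. The constant depends on $L$ only through its bounds, ellipticity and modulus of continuity. Extending $f$ by zero shows that the same constant serves for shorter intervals.

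\begin{lem}\label{lem-loc}
Let $1<p,r<\infty$. For $f\in L^p_{\rm loc}([0,\infty);L^r)$ there is a unique $v=Sf\in\cE_{p,r}$ with $Pv=f$. If $f$ vanishes for $t<t_0$, then so does $v$, and for $I=(t_0,t_0+\ell)$ with $\ell\le T$,
\[
\|v\|_{L^p(I;W^{2,r})}+\sum_{j=1}^m\|D^{\al_j}v\|_{L^p(I;L^r)}\le C_T\|f\|_{L^p(I;L^r)}.
\]
The constant is independent of $t_0$ and $\ell$, and depends on the coefficients only through their bounds, ellipticity and modulus of continuity.
\end{lem}

\begin{proof}
Put $y(\ell)=\|v\|_{L^p(0,\ell;W^{2,r})}+\|D^{\al_1}v\|_{L^p(0,\ell;L^r)}$. Cut-offs in $x$ and changes of the variable $x$ commute with $D^{\al_1}$. Hence a partition of unity, flattening of $\pa\Om$ and the quoted theorem give
\[
y(\ell)\le C\|(D^{\al_1}-L)v\|_{L^p(0,\ell;L^r)}+C\|v\|_{L^p(0,\ell;W^{1,r})}.
\]
By interpolation we may replace $W^{1,r}$ by $L^r$. Now $v$ and $D^{\al_j}v$ ($j\ge2$) are fractional integrals of $D^{\al_1}v$ of order at least $\al_1-\al_2$. Minkowski's inequality therefore yields
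\[
y(\ell)\le C\|Pv\|_{L^p(0,\ell;L^r)}+C(J^{\al_1-\al_2}y)(\ell),
\]
and the singular Gronwall inequality \cite[Lemma 7.1.1]{H} proves the estimate for $t_0=0$. This gives uniqueness and causality. The estimate for other $t_0$ follows by translation. Existence on each $(0,T)$ follows by the method of continuity from the classical case $P=D^{\al_1}-\Delta$ (see \cite{P,Z}).
\end{proof}

If $G=G(t)$ is locally Lipschitz and $v\in\cE_{p,r}$, differentiation of $J^{1-\al_j}(Gv)-GJ^{1-\al_j}v$ shows that $Gv\in\cE_{p,r}$ and
\begin{equation}\label{comm}
[P,G]v(x,t):=P(Gv)-GPv=\int_0^tK(x,t,t-s)(G(t)-G(s))v(x,s)\rd s.
\end{equation}
The same formula holds for $[D^{\al_j},G]$ with $-g_{\al_j}'$ in place of $K$. In particular, if $0\le\chi\le1$ and $|\chi'|\le1/N$ with $N\ge1$, then
\begin{equation}\label{cut}
|[P,\chi]v|+\sum_j|[D^{\al_j},\chi]v|\le C\,h_N*|v|,\qquad h_N(\tau):=\min\Big\{\frac\tau N,1\Big\}\sum_j\tau^{-1-\al_j}\quad(\tau>0),
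\end{equation}
and $\|h_N\|_{L^1(0,\infty)}\le CN^{-\al_m}$. We write $h=h_1$.

Fix $0<\sigma<\min\{1-\al_1,1/d\}$, and define $p^*$ by $1/p^*=\max\{1/p-\sigma,0\}$, and $r^*$ likewise. The norms of $h$ in $L^{1/(1-\sigma)}(n-1,n)$ are summable. Thus the inequalities of Young and Sobolev give
\begin{equation}\label{gain}
\|h*|v|\|_{Y_{p^*,r^*}}\le C\|v\|_{Y_{p,r^*}},\qquad W^{2,r}(\Om)\subset L^{r^*}(\Om).
\end{equation}

\begin{lem}\label{lem-int}
Let $1<p,r<\infty$, $f\in L^p_{\rm loc}([0,\infty);L^r)$ and $v=Sf$.

{\rm(a)} We have
\begin{equation}\label{int}
\la v\ra_n\le C\sum_{i=n-1}^n\big([f]_i+[h*|v|]_i\big)\le C\Big([f]_{n-1}+[f]_n+\sum_{i=1}^n(1+n-i)^{-1-\al_m}[v]_i\Big).
\end{equation}
If $\theta:=\al_1-1/p>0$ and $\gamma<2\theta/\al_1$, the same bounds hold for $\|v\|_{C^\theta([n-1,n];L^r)}$ and for $\sup_{n-1\le t\le n}\|v(t)\|_{W^{\gamma,r}}$.

{\rm(b)} We have $\|v\|_{Y_{\infty,\infty}}\le C(\|f\|_{Y_{\infty,\infty}}+\|v\|_{Y_{p,r}})$.
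\end{lem}

\begin{proof}
(a) Let $\chi$ be $0$ for $t\le n-2$, $1$ for $t\ge n-1$, and linear in between. Apply Lemma \ref{lem-loc} on $(n-2,n)$ to $P(\chi v)=\chi f+[P,\chi]v$. On $(n-1,n)$ we have $D^{\al_j}v=D^{\al_j}(\chi v)-[D^{\al_j},\chi]v$, so \eqref{cut} gives \eqref{int}.

The H\"older bound follows from $\chi v=J^{\al_1}D^{\al_1}(\chi v)$, because $J^{\al_1}$ maps $L^p$ into $C^\theta$ on bounded intervals. Let $M$ be the middle expression in \eqref{int}. The mean of $v$ over a subinterval of $[n-1,n]$ of length $\ve$ containing $t$ is $O(\ve^{-1/p}M)$ in $W^{2,r}$, and it differs from $v(t)$ by $O(\ve^\theta M)$ in $L^r$. Hence $v(t)$ is $O(M)$ in the real interpolation space $(L^r,W^{2,r})_{\theta/\al_1,\infty}\subset W^{\gamma,r}$.

(b) By \eqref{int}, the right-hand side controls $\sup_n\la v\ra_n$ for the pair $(p,r)$. By \eqref{gain} and the first inequality in \eqref{int}, it then does so for all finite exponents not exceeding $(p^*,r^*)$. Finitely many repetitions reach arbitrarily large exponents. We conclude by (a) and the embedding $W^{1,r}\subset L^\infty$ for $r>d$.
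\end{proof}

\subsection{Proof of Theorem \ref{thm-wp}}

The spaces $\cE_{p,r}$ grow as $p$ and $r$ decrease. Thus Lemma \ref{lem-loc} proves (a) and all the uniqueness assertions.

(b) We have $u:=u_a=S(ka)$, where $\|k(t)a\|_r\le Ct^{-\al_1}\|a\|_r$ on $(0,T]$. Lemma \ref{lem-loc} with a time exponent in $(1,1/\al_1)$ and H\"older's inequality give
\[
\|J^{1-\al_j}u(t)\|_r\le\int_0^t\|D^{\al_j}u(s)\|_r\rd s\le Ct^{1-\al_1}\|a\|_r.
\]
By \eqref{comm}, $P(tu)=tka+\sum_j\al_jq_jJ^{1-\al_j}u$, and the $L^r$ norm of this function is at most $Ct^{1-\al_1}\|a\|_r$. So $tu\in\cE_{p,r}$ for every $p$. Taking $p>1/\al_1$, we see that $tu$ is continuous and
\[
t\|u(t)\|_r\le Ct^{\al_1-1/p}\|D^{\al_1}(tu)\|_{L^p(0,t;L^r)}\le Ct\|a\|_r.
\]
For $\vp\in X_r$ we have $P(\vp1_{t>0})=k\vp-L\vp$ for $t>0$, that is,
\begin{equation}\label{stat}
S(-L\vp)=\vp-u_\vp,\qquad t>0.
\end{equation}
The left-hand side tends to $0$ in $L^r$ as $t\to0$. Hence $u_a(t)\to a$ for $a\in X_r$, and by density for all $a\in L^r$.

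(c) We use a further property:
\begin{equation}\label{Y}
S\text{ is bounded on }Y_{p,r}.
\end{equation}
Lemma \ref{lem-int}(b) shows that \eqref{Y} implies stability, and Young's inequality for sequences shows that \eqref{green} implies \eqref{MR}. Three implications remain.

\emph{Step 1: stability implies \eqref{Y}.} Put $f_i=f1_{(i-1,i)}$. Let $\chi_i$ be $1$ for $t\le i$, $0$ for $t\ge i+1$, and linear in between. Define
\[
Rf=\sum_{i\ge1}\chi_iSf_i,\qquad Bf=\sum_{i\ge1}[P,\chi_i]Sf_i.
\]
Both sums are locally finite, and $PRf=f+Bf$. Thus $S=R-SB$.

By \eqref{comm}, $[P,\chi_i]Sf_i$ involves only $v_i:=1_{(i-1,i+1)}Sf_i$, so $|Bf|\le Ch*\sum_i|v_i|$. Lemma \ref{lem-loc} bounds $v_i$ in $L^p(\R;W^{2,r})$ by $C[f]_i$. Therefore $R$ is bounded on $Y_{p,r}$, and $B:Y_{p,r}\to Y_{p^*,r^*}$ is bounded by \eqref{gain}. This holds for all finite exponents, so some power $B^N$ maps $Y_{p,r}$ boundedly into $Y_{\infty,\infty}$. Now \eqref{Y} follows from stability and
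\[
S=R\sum_{i=0}^{N-1}(-B)^i+S(-B)^N.
\]

\emph{Step 2: \eqref{Y} implies \eqref{green}.} By linearity and causality we may assume that the source $f$ is supported in $(i-1,i)$. Translating time preserves \eqref{Y} and all constants, so we may take $i=1$. Let $\kappa=1+\al_m$, $\rho(t)=(N+t)^\kappa$ with $N\ge1$, and $z=\rho Sf$. By \eqref{comm},
\[
Pz=\rho f+\int_0^tK(x,t,t-s)\Big(\frac{\rho(t)}{\rho(s)}-1\Big)z(x,s)\rd s.
\]
If $t-s\le N+s$, then $\rho(t)/\rho(s)-1\le C\min\{(t-s)/N,1\}$. Otherwise $t-s\ge\max\{1,(N+t)/2\}$, and so $|K|\rho(t)/\rho(s)\le C(N+s)^{-\kappa}$. The kernel of the integral is thus bounded by
\[
Ch_N(t-s)+C(N+s)^{-\kappa}.
\]
Since $\sum_{l\ge0}(N+l)^{-\kappa}\le CN^{-\al_m}$, property \eqref{Y} and causality give
\[
\max_{l\le n}[z]_l\le C(N+1)^\kappa[f]_1+CN^{-\al_m}\max_{l\le n}[z]_l,
\]
with $C$ independent of $N$. The left-hand side is finite, so the last term can be absorbed for a fixed large $N$. This proves $[Sf]_n\le Cn^{-\kappa}[f]_1$. Then \eqref{green} follows from \eqref{int} and \eqref{conv}.

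\emph{Step 3: \eqref{MR} implies \eqref{Y}.} Let $v=Sf$ and $M=\sup_{t\le T}\|v\|_{L^p(t-N,t;L^r)}<\infty$. Given $t\le T$, let $\chi$ be $0$ before $t-2N$, $1$ after $t-N$, and linear in between. By \eqref{MR}, causality and \eqref{cut},
\[
\|v\|_{L^p(t-N,t;L^r)}\le C\|\chi f+[P,\chi]v\|_{L^p(t-2N,t;L^r)}\le C_N\|f\|_{Y_{p,r}}+CN^{-\al_m}M.
\]
We take the supremum over $t\le T$, fix $N$ large, and let $T\to\infty$.\qed

\subsection{Proof of Theorem \ref{thm-asymp}}

Suppose that the problem is stable and $\|f(t)\|_r\le(1+t)^{-\kappa}$ with $0\le\kappa\le1+\al_m$. We combine \eqref{green}, \eqref{conv} and Lemma \ref{lem-int}(a), using a large time exponent. For all $p<\infty$, $\gamma<2$ and $0<\theta<\al_1$ this gives
\begin{equation}\label{decay}
\cN_t(Sf)+\|Sf\|_{C^\theta([t,t+1];L^r)}\le C(1+t)^{-\kappa},\qquad t\ge0.
\end{equation}
The next lemma covers $\gamma=2$. Its first assertion does not require stability.

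\begin{lem}\label{lem-hol}
Let the coefficients be H\"older in time with exponent $\theta\in(0,1)$, and let $0\le\kappa\le1+\al_m$. Assume that $f$ vanishes for $t\le0$ and
\[
\|f(t)\|_r+\ve^{-\theta}\|f(t)-f(t-\ve)\|_r\le(1+t)^{-\kappa},\qquad t>0,\ 0<\ve\le1.
\]
Then $Sf:\R\to W^{2,r}$ is locally H\"older continuous of every order less than $\theta$. If \eqref{ibvp} is stable, then $\|Sf(t)\|_{W^{2,r}}\le C(1+t)^{-\kappa}$.
\end{lem}

\begin{proof}
Let $v=Sf$ and $v_\ve=v-v(\,\cdot-\ve)$. Subtracting the translated equation gives
\[
[Pv_\ve]_n\le C\ve^\theta(n^{-\kappa}+\la v\ra_{n-1}+\la v\ra_n)
\]
for every finite $p$. Lemma \ref{lem-loc} yields $\la v_\ve\ra_n\le C_n\ve^\theta$. In the stable case, \eqref{green} and \eqref{conv} yield first $\la v\ra_n\le Cn^{-\kappa}$ and then $\la v_\ve\ra_n\le C\ve^\theta n^{-\kappa}$. Both assertions follow, for large $p$, from the embedding $B^\theta_{p,\infty}\subset C^{\theta-1/p}$ for Banach space valued functions on an interval \cite{S}.
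\end{proof}

We also recall Marchaud's formula
\begin{equation}\label{march}
D^\al v(t)=-\int_0^\infty g_\al'(\tau)(v(t)-v(t-\tau))\rd\tau.
\end{equation}
For a locally bounded $v$ vanishing for $t<0$, it holds on any open interval where $v$ is H\"older continuous of order greater than $\al$.

\begin{proof}[Proof of Theorem \ref{thm-asymp}]
We write $u=u_a$ and assume $\|a\|_r=1$.

(a) By \eqref{decay}, $\cN_t(w)\le C$ for $t\ge0$ and $\gamma<2$. Take a smooth $\chi$ with $\chi=0$ for $t\le1/2$ and $\chi=1$ for $t\ge1$, and put $G=\chi g_{\al_m}$. Then
\begin{equation}\label{rem-eq}
\begin{aligned}
P(\chi u)&=\chi ka+[P,\chi]u,\\
P(\chi u-Gw)&=\chi\sum_{j<m}q_jg_{\al_j}a+[P,\chi]u-[P,G]w.
\end{aligned}
\end{equation}
The term $[P,\chi]u$ involves only the values of $u$ on $(0,1)$, where $\|u\|_r\le C$ by Theorem \ref{thm-wp}(b). For both $H=\chi$ and $H=G$,
\[
|H(t)-H(s)|+(t-s)|H'(t)|\le\frac{C(t-s)}{(1+t)(1+s)^{\al_m}},\qquad0<s<t.
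\]
Indeed, this follows from the mean value theorem if $t\le2$ or $s\ge t/2$. In the remaining case the left-hand side is $O((1+s)^{-\al_m})$ and $t-s\ge(1+t)/3$. Consequently the kernels $N_j(t,s)=(H(t)-H(s))(t-s)^{-1-\al_j}$ satisfy
\[
|N_j|+(t-s)|\pa_tN_j|\le CN_j^*,\qquad N_j^*(t,s):=\frac1{(1+t)(1+s)^{\al_m}(t-s)^{\al_j}}.
\]
Since $\int_0^tN_j^*\rd s\le C(1+t)^{-\al_m-\al_j}$, both commutators in \eqref{rem-eq} are $O((1+t)^{-2\al_m})$ in $L^r$. Applying \eqref{decay} to the two equations, with $\kappa=\al_m$ and $\kappa=\beta$ respectively, proves \eqref{asymp} for $\gamma<2$.

Now let the coefficients be H\"older in time with exponent $\theta$. We may assume $\theta<1-\al_1$. As $N_j^*$ decreases in $t$,
\[
|N_j(t+\ve,s)-N_j(t,s)|\le CN_j^*(t,s)\min\Big\{1,\frac\ve{t-s}\Big\}\le C\ve^\theta\frac{N_j^*(t,s)}{(t-s)^\theta}.
\]
For $0<\ve\le1$ it follows that
\[
\int_0^t|N_j(t+\ve,s)-N_j(t,s)|\rd s+\int_t^{t+\ve}|N_j(t+\ve,s)|\rd s\le C\ve^\theta(1+t)^{-2\al_m}.
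\]
So Lemma \ref{lem-hol} applies to \eqref{rem-eq} with the same values of $\kappa$, and \eqref{asymp} holds for $\gamma=2$. The bound for $w$ follows from the two estimates in \eqref{asymp}.

(b) A time-independent $L:X_r\to L^r$ is a Fredholm operator of index zero \cite[Chapter 9]{GT}. If $L\vp=0$, then $u_\vp=\vp$ by \eqref{stat}, and (a) forces $\vp=0$. Thus $L$ is invertible. For $\vp=(-L)^{-1}(q_ma)$, \eqref{stat} gives $w=\vp-u_\vp$, and (a) gives $\cN_t(g_{\al_m}u_\vp)\le Ct^{-2\al_m}$.

If the coefficients have period $\Pi$, then $w-w(\,\cdot-n\Pi)=S(q_ma1_{(0,n\Pi)})$. By \eqref{green} and Lemma \ref{lem-int}(a), $\cN_t(w(\,\cdot+n\Pi)-w)\le Ct^{-\al_m}$ uniformly in $n$. Replacing $t$ by $t+l\Pi$, we see that the translates $w(\,\cdot+l\Pi)$ form a Cauchy sequence. Their limit $w_\infty$ is periodic, and $\cN_t(w-w_\infty)\le Ct^{-\al_m}$.

(c) Fix $\theta\in(\al_2,\al_1)$. By \eqref{decay} applied to $\chi u$ and by Theorem \ref{thm-wp}(b),
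\begin{equation}\label{uhol}
\|u(s)\|_r\le C(1+s)^{-\al_m}\quad(s\ge0),\qquad\|u\|_{C^\theta([s,s+1];L^r)}\le Cs^{-\al_m}\quad(s\ge1).
\end{equation}
Let $\ell\ge3$, $t\ge2\ell$ and $A=\max_{[t-\ell,t]}\|u\|_r$. Splitting the integral at $t/2$ gives
\begin{equation}\label{tail}
\int_0^{t-\ell+1}(t-s)^{-1-\al_m}\|u(s)\|_r\rd s\le C\ell^{-\al_m}t^{-\al_m}.
\end{equation}
We test $Pu=ka$ with $\zeta(s)\psi(x)$. Here $\psi=|a|^{r-1}\operatorname{sgn}a$, and $\zeta\ge0$ is a translate of a fixed smooth function of integral one, supported in $(t-1,t)$. Since $\inf q_m>0$, the right-hand side is at least $c_1t^{-\al_m}$ for large $t$, with $c_1>0$.

In the term $j=1$ we move the derivative onto $\zeta$. The resulting function of $s$ vanishes for $s>t$ and is bounded by $C(1+t-s)^{-1-\al_1}$. By \eqref{tail}, this term is at most $CA+C\ell^{-\al_m}t^{-\al_m}$. For $j\ge2$ we split \eqref{march} at $\tau=\eta\in(0,1)$ and $\tau=\ell-1$. By \eqref{uhol} and \eqref{tail},
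\[
\|D^{\al_j}u(s)\|_r\le C_\eta A+C(\eta^{\theta-\al_2}+\ell^{-\al_m})t^{-\al_m},\qquad t-1<s<t.
\]
Fixing $\eta$ small and $\ell$ large, independently of $a$, we obtain
\begin{equation}\label{low1}
\frac{c_1}2t^{-\al_m}\le CA+C\int_{t-1}^t\Big|\int_\Om\psi Lu\rd x\Big|\rd s.
\end{equation}
By \eqref{uhol}, $A\le C\ve^\theta t^{-\al_m}+\ve^{-1}\int_{t-\ell}^t\|u\|_r\rd s$ for $0<\ve<1$. A small $\ve$ gives \eqref{lower}.

Finally, by the Arzel\`a--Ascoli theorem the functions $a_{ij}(\,\cdot\,,s)\psi$ form a precompact subset of $L^{r/(r-1)}$. We approximate them by finitely many functions in $C_0^\infty(\Om)$, integrate by parts, and interpolate the first order term. For every $\ve>0$ this gives, uniformly in time,
\[
\Big|\int_\Om\psi Lu\rd x\Big|\le\ve\|u\|_{W^{2,r}}+C_{\ve,a}\|u\|_r.
\]
Inserting this in \eqref{low1} and using \eqref{asymp}, we find $t^{-\al_m}\le C_aA$ for large $t$.
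\end{proof}

\subsection{Proof of Theorem \ref{thm-stab}}

\begin{lem}\label{lem-comp}
Assume $K\ge0$, and let $f$ be as in Lemma \ref{lem-loc}. Let $\vp\ge0$ be independent of $t$ and belong to $W^{2,r}(\Om)$ for all finite $r$. If $-L\vp\ge\max\{f,0\}$ a.e., then $Sf\le\vp$. In particular, taking $\vp=0$, the operator $S$ preserves order.
\end{lem}

\begin{proof}
By truncation and Lemma \ref{lem-loc}, we may assume that $f$ is bounded and $r>d$. Extend the coefficients evenly to $t<0$. Mollify them and $f$ in $t$, with a non-negative kernel supported in $(0,\ve)$. All the hypotheses are preserved. With $v=Sf$, the difference between the new solution and $v$ is $S_\ve(f_\ve-f+(P-P_\ve)v)$, which tends to zero by Lemma \ref{lem-loc} and dominated convergence.

We may thus assume that $f$ and the coefficients are Lipschitz in $t$ with values in $L^\infty(\Om)$. By Lemma \ref{lem-hol}, $v:\R\to W^{2,r}\subset C(\overline\Om)$ is locally H\"older continuous of some order greater than $\al_1$. Hence $D^{\al_j}v$ is given by \eqref{march} and is continuous in $(x,t)$. The equation and the hypotheses hold for every $t>0$ and a.e.\ $x$.

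Choose $\lambda>0$ with $\sum_jq_j\lambda^{\al_j}-c\ge1$, and put $z=v-\vp$ for all $t\in\R$. Suppose that $\e^{-\lambda t}z$ has a positive maximum over $\overline\Om\times[0,T]$ at $(x_0,t_0)$. Then $x_0\in\Om$ and $t_0>0$. With $z_0=z(x_0,t_0)$ we have $z(x_0,t_0-\tau)\le\e^{-\lambda\tau}z_0$ for all $\tau>0$. Therefore, for a.e.\ $x$,
\[
\sum_jq_j(x,t_0)D^{\al_j}v(x_0,t_0)\ge z_0\int_0^\infty K(x,t_0,\tau)(1-\e^{-\lambda\tau})\rd\tau=z_0\sum_jq_j(x,t_0)\lambda^{\al_j}.
\]
Since $Lz\ge\sum_jq_jD^{\al_j}v$, the continuity of $z$ and $D^{\al_j}v$ gives $(L-c)z(\,\cdot\,,t_0)\ge z_0/2$ a.e.\ near $x_0$. But $z(\,\cdot\,,t_0)$ has a maximum at $x_0$. This contradicts the strong maximum principle \cite[Theorem 9.6]{GT}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-stab}]
(a) We first show that stability depends only on the coefficients for large $t$. Let a stable operator $\widetilde P$ have the same coefficients as $P$ for $t\ge T$. Let $v=Sf$ with $|f|\le1$, and let $\chi$ increase linearly from $0$ at $T$ to $1$ at $T+1$ and be constant on either side. Then $\widetilde P(\chi v)=\chi f+[P,\chi]v$. The commutator involves only $v|_{(0,T+1)}$, which is bounded uniformly in $f$ by Lemmata \ref{lem-loc} and \ref{lem-int}(a). Hence $|v|\le C$.

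We may therefore assume $c\le0$ for all $t$. Suppose also that $\Om\subset\{0<x_1<R\}$. For large $\Lambda$, the function $\vp=\e^{\Lambda R}-\e^{\Lambda x_1}\ge0$ satisfies
\[
-L\vp\ge(a_{11}\Lambda^2+b_1\Lambda)\e^{\Lambda x_1}\ge1.
\]
Lemma \ref{lem-comp} gives $|Sf|\le\vp$ whenever $|f|\le1$.

(b) Stability implies the decay by Theorem \ref{thm-asymp}. Conversely, let $u=Sk$ be the solution with $a\equiv1$, and put $\rho=(1+t)^{\al_m}$. For a fixed large $T$ and some $c_1>0$,
\[
k(x,t)=\int_t^\infty K(x,t,\tau)\rd\tau\ge\int_{t+T}^\infty K(x,t,\tau)\rd\tau=\sum_jq_j(x,t)g_{\al_j}(t+T)\ge\frac{c_1}{\rho(t)}.
\]
Thus $u\ge0$. As $\rho$ increases, \eqref{comm} gives $[P,\rho]u\ge0$, and so $P(\rho u)\ge c_1$. It follows that $0\le c_1S1\le\rho u$. If $\rho u$ is bounded in $L^2(\Om)$, then $S1\in Y_{2,2}$, and $S1$ is bounded by Lemma \ref{lem-int}(b). Stability follows because $|Sf|\le S1$ for $|f|\le1$.

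(c) Let $\lambda_1$ be the principal eigenvalue and $\vp_1>0$ its eigenfunction. If $\lambda_1>0$, the Dirichlet problem $-L\vp=1$ has a non-negative solution \cite{BNV}. Both $\vp$ and $\vp_1$ lie in every $X_r$ by elliptic regularity. Thus for $\lambda_1>0$ stability follows from Lemma \ref{lem-comp}. If $\lambda_1\le0$, then \eqref{stat} gives $u_{\vp_1}=\vp_1-\lambda_1S\vp_1\ge\vp_1$. This solution does not decay, so the problem is not stable.

(d) Take a ball $B\Subset\Om$ with $\inf_Ba>0$. By \cite[Lemma 1.1]{FI} there is $\eta\in C^2(\overline\Om)$ with $\eta>0$ in $\Om$, $\eta=0$ on $\pa\Om$ and $\nabla\eta\ne0$ on $\overline\Om\setminus B$. For large $\Lambda$, the function $\vp=\e^{\Lambda\eta}-1$ satisfies $L\vp\ge0$ outside $B$ and $\vp\ge c_1\operatorname{dist}(\,\cdot\,,\pa\Om)$ with $c_1>0$. Hence $-\ve L\vp\le q_ma$ for small $\ve>0$, and \eqref{stat} gives $w\ge\ve(\vp-u_\vp)$.

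Apply Theorem \ref{thm-asymp}(a) with $W^{\gamma,r}\subset C^1(\overline\Om)$. In $C^1(\overline\Om)$ the function $w$ is bounded, while $u_\vp$ and $u_a/g_{\al_m}-w$ tend to zero. All three vanish on $\pa\Om$, and both inequalities follow.
\end{proof}

\begin{rem}\label{rem-H2}
Theorem \ref{thm-asymp} fails for $\gamma=2$ if the coefficients are only measurable in time. Let $m=1$, $\al=\al_1$, $\Om=(0,\pi)$ and $t_0\ge1$. Put $n_i=4^i$, $\ve_i=n_i^{-2/\al}$ and
\[
f=-\sum_{i\ge1}1_{(t_0-2\ve_i,t_0-\ve_i)}(t)(1+\cos n_ix)\sin x.
\]
By Lemma \ref{lem-comp}, the solution of $(D^\al-\pa_x^2)v=f$ satisfies $|v|\le2\sin x$. Let $E_\al$ be the Mittag-Leffler function. For small $\ve>0$, the function $u=E_\al(-t^\al)\sin x+\ve v$ solves \eqref{ibvp} with $F=0$ and $L=\pa_x^2+c$, where $c=\ve f/u$ for $t<t_0$ and $c=0$ afterwards. This $c$ is bounded and non-positive. With $\mu_i=(n_i+1)^2$, the coefficient of $\sin(n_i+1)x$ in $v(t_0)$ equals
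\[
-\frac{E_\al(-\mu_i\ve_i^\al)-E_\al(-2^\al\mu_i\ve_i^\al)}{2\mu_i}.
\]
The numerator has a positive limit, so $u(t_0)\notin H^2(\Om)$.
\end{rem}

\subsection{Proof of Theorem \ref{thm-nec}}

We construct a positive growing function first and then read off $L$ from it. Where its gradient does not vanish, the equation can be satisfied by choosing $b$. The real constraint is that the memory term be negative at the local maxima. We achieve this by briefly lowering the function at a point and moving the maximum to that point a time $\tau_0$ later.

For a bounded Lipschitz function $\phi$ on $\R$, put
\[
\cK\phi(t)=\int_0^\infty K(\tau)(\phi(t)-\phi(t-\tau))\rd\tau.
\]
Then $\cK\e^{\mathrm i\xi t}=Q(\mathrm i\xi)\e^{\mathrm i\xi t}$, where $Q(z)=\sum_jq_jz^{\al_j}$.

Choose $U_0\in C^2(\overline\Om)$ with $U_0>0$ in $\Om$ and with $U_0=0$, $\nabla U_0\ne0$ on $\pa\Om$. After approximation by a smooth Morse function away from the boundary, we may assume that $U_0$ has finitely many critical points, all non-degenerate, and is smooth near them. By the Morse lemma, the local maxima have disjoint closed coordinate neighborhoods $\{|y|\le1\}$ in $\Om$ in which
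\[
U_0=M-\mu|y|^2,\qquad M>\mu>0.
\]
The pair $(M,\mu)$ takes finitely many values.

\emph{Step 1: functions of time.} Take a smooth $\vartheta_0\not\equiv0$ with $0\le\vartheta_0\le1$, supported close to $0$, and a short compact interval $I$ centered at $\tau_0$. Then $\vartheta_0=0$ on $I$, and
\[
\cK\vartheta_0(t)=-\int_0^\infty K(\tau)\vartheta_0(t-\tau)\rd\tau>0,\qquad t\in I.
\]
Let $\vartheta$ be the periodization of $\vartheta_0$ with a large period $\Pi$. The other copies contribute $O(\Pi^{-1-\al_m})$, so $\vartheta=0$ and $\cK\vartheta>0$ on $I$. Excluding countably many $\Pi$, we also have $Q(2\pi\mathrm in/\Pi)\ne0$ for all integers $n\ne0$.

Let $I'$ be the middle half of $I$. Take a smooth $\Pi$-periodic $Y:\R\to\R^d$ such that $|Y|\le1/4$, $|Y|=1/4$ on $I'$, and $Y=0$ outside $I+\Pi\mathbb Z$. Note that $\vartheta Y=0$.

There is a real $\Pi$-periodic trigonometric polynomial $B$ of mean zero with $B\le-1$ outside $I'+\Pi\mathbb Z$. For example, take $B=2(\Phi-1)$, where $\Phi$ is a Fej\'er kernel of mean one and high degree centered at $\tau_0$. By the choice of $\Pi$, we have $B=\cK A_0$ for a real trigonometric polynomial $A_0$. Put $A=1+\delta A_0$. For small $\delta>0$ we have $A\ge1/2$ everywhere and $\cK(A\vartheta)\ge c_1>0$ on $I$, with $c_1$ independent of $\delta$. Decreasing $\delta$, we obtain for each pair $(M,\mu)$
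\begin{equation}\label{Theta}
\Theta:=M\cK A-\mu|Y|^2\cK(A\vartheta)<0\quad\text{on }\R.
\end{equation}
Indeed, $\Theta\le-\delta M$ outside $I'+\Pi\mathbb Z$, and $\Theta\le\delta M\max B-\mu c_1/16$ on $I'$.

\emph{Step 2: a periodic profile.} Take a smooth $f$ on $[0,1]$ with $f=0$ on $[0,1/16]$, $f'>0$ on $(1/16,1]$ and $f(s)=s$ near $1$. Take $\zeta\in C_0^\infty(\{|y|<1\})$ with $\zeta=1$ for $|y|\le1/2$. In each coordinate neighborhood put
\[
U=M-\mu\big\{(1-\vartheta(t))f(|y|^2)+\vartheta(t)|y|^2\big\}-\ve\zeta(y)|y-Y(t)|^2,
\]
and put $U=U_0$ elsewhere. For small $\ve>0$ we have $U>0$ in $\Om$, and the radial derivative of $U$ is negative for $1/2\le|y|\le1$. A critical point with $|y|\le1/2$ satisfies
\[
\mu\{(1-\vartheta)f'(|y|^2)+\vartheta\}y+\ve(y-Y)=0.
\]
This forces $|y|\le|Y|\le1/4$, hence $f'(|y|^2)=0$, and then $y=Y$ because $\vartheta Y=0$. So $y=Y(t)$ is the only critical point of $U(\,\cdot\,,t)$ in the neighborhood. We call it a peak.

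Let $V=A(t)U(x,t)$. If $x$ is a peak at time $t$, then for all $s$,
\[
V(x,s)=A(s)\big(M-\mu|Y(t)|^2\vartheta(s)-\ve|Y(t)-Y(s)|^2\big).
\]
Thus $\cK V(x,t)=\Theta(t)+O(\ve)$ uniformly in $t$. By \eqref{Theta} and periodicity, we can fix $\ve$ and $\nu>0$ such that $\cK V\le-3\nu$ at all peaks.

\emph{Step 3: the operator.} Put $u=\e^{\omega t}V$ and $a=V(\,\cdot\,,0)$. By \eqref{march} applied to $u-a$,
\[
H:=\e^{-\omega t}\sum_jq_j\pa_t^{\al_j}u=\int_0^\infty K(\tau)\Big(V(x,t)-\e^{-\omega\min\{\tau,t\}}V(x,\max\{t-\tau,0\})\Big)\rd\tau.
\]
The function $H$ is bounded, and Lipschitz in $x$ uniformly in $t>0$. Moreover,
\[
|H-\cK V|\le C\int_0^\infty|K(\tau)|(1-\e^{-\omega\tau})\rd\tau+C\int_t^\infty|K(\tau)|\rd\tau.
\]
Hence we can fix a small $\omega>0$ and a large $T$ such that $H\le-2\nu$ at all peaks for $t\ge T$.

At the other critical points of $V$, the Hessian $A(t)\nabla^2U_0$ has a positive eigenvalue. We can therefore choose a smooth uniformly elliptic matrix $(a_{ij}(x))$ with $\sum a_{ij}\pa_i\pa_jV\ge\sup|H|+\nu$ at these finitely many points. On the coordinate neighborhoods we take it to be so small a multiple of the identity that $|\sum a_{ij}\pa_i\pa_jV|\le\nu$ there. Then
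\[
W:=H-\sum_{i,j}a_{ij}\pa_i\pa_jV\le-\nu
\]
at every critical point of $V(\,\cdot\,,t)$ for $t\ge T$.

The function $W$ is bounded, and uniformly continuous in $x$ uniformly in $t$. The function $V$ is periodic and has no critical points on $\pa\Om$. By compactness there is $\eta>0$ such that on $Z=\{|\nabla V|\le\eta\}$ we have $V\ge\eta$, and also $W\le0$ if $t\ge T$. Define
\[
(b,c)=\Big(0,\frac WV\Big)\text{ on }Z,\qquad(b,c)=\Big(\frac{W\nabla V}{|\nabla V|^2},0\Big)\text{ outside }Z.
\]
These coefficients are bounded, $c\le0$ for $t\ge T$, and $LV=H$. Hence $u=\e^{\omega t}V$ is the solution $u_a$. Since $V$ is positive and periodic, the theorem follows.\qed

\section{Concluding Remarks}\label{sec-rem}

The rate $t^{-\al_m}$ and the order $t^{-\beta}$ of the remainder require neither symmetry nor regularity in time. Both follow from stability through the estimate \eqref{green}. The time dependence of the coefficients appears only in the profile: the stationary function $(-L)^{-1}(q_ma)$ becomes the bounded response to the source $q_ma$.

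Some cases are not covered. We use the continuity of $a_{ij}$ in $x$ to estimate second derivatives, so our results do not contain the $L^2$ bounds of \cite{VZ} for divergence form operators with discontinuous coefficients. The normalization $q_1=1$ excludes a leading coefficient that degenerates. Finally, Theorem \ref{thm-nec} concerns constant $q_j$ and uses a time-dependent $L$. It does not assert that $K\ge0$ is necessary for the stability of an individual operator.

\end{document}
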